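# The Capacity Region of the Gaussian Broadcast Channel with Arbitrarily Permuted Subchannels and Ordered Receivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the broadcast of $K$ messages to $K$ groups of receivers over $L$ parallel Gaussian subchannels. The transmitter knows the $L$ signal-to-noise ratios (SNRs) of each group, but not their assignment to the subchannels. The sorted SNRs increase from group to group. This compound channel is degraded only up to a permutation, so the intermediate receiver required by existing converses need not exist. We determine the capacity region for all $K$, $L$ and SNRs. Every supporting hyperplane is given by a single integral. The converse conditions one randomly chosen subchannel on a nested sequence of noisy observations of the others. The optimal code divides each power layer among several messages, and Gaussian superposition coding is strictly suboptimal in general. We also give a condition under which Gaussian superposition is optimal. Under this condition the result extends to multi-antenna receivers with unknown beam directions. For discrete subchannels with two states we obtain a single-letter region.

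**Index Terms:** Broadcast channel, compound channel, parallel channels, capacity region, minimum mean-squared error.

## I. Introduction

A broadcast code for slowly fading parallel channels must work without knowing which subchannels are in a fade. A basic model is the arbitrarily permuted parallel channel, in which the qualities of the subchannels are known but their order is not. Willems and Gorokhov [1] introduced the model for a single message, and capacity-achieving polar codes were given in [2]. With several messages, one wants a better list of qualities to deliver more information, whatever the order. This is a compound broadcast problem with up to $L!$ receivers per message.

The capacity region of the scalar Gaussian broadcast channel is due to Bergmans [3]. El Gamal [4] solved the case of two unmatched subchannels and two receivers, and a three-receiver case was solved in [5]. Diggavi and Tse [6] treated parallel Gaussian channels with two nested messages when only one receiver needs the second message.

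When every message is wanted by a group of receivers, the main result is that of Weingarten, Liu, Shamai, Steinberg and Viswanath [7], extended to more groups in [8]. It assumes a fictitious receiver that is weaker than every member of the strong group and stronger than every member of the weak group. Gaussian superposition coding is then optimal. The fictitious receiver is essential to the converse; see the discussion in [9]. For permuted subchannels it exists only if the *best* SNR of the weak group is at most the *worst* SNR of the strong group.

Interlaced lists of qualities are understood when each subchannel is either noiseless or erased. That case is symmetrical multilevel diversity coding [10], [11]. To our knowledge, the noisy problem has remained open even for two groups and two subchannels.

This paper solves the problem whenever the sorted SNR lists are ordered entry by entry. The first contribution is an inequality that reduces the $L$ subchannels to a single one and takes the place of the fictitious receiver. It extends the argument behind Han's subset inequality [12]. The second contribution is a code that meets the resulting outer bound.

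Several tools come from earlier work. Telescoping a weighted sum rate along a Markov chain of auxiliary observations is used in the multiple description converses of [13], [14]. Tse and Yates [15] bound fading broadcast rates by integrating a minimum mean-squared error (MMSE) against the tail of the SNR distribution. The MMSE properties we need are from [16], [17], and the MMSE of superposition codes was studied in [18].

The notation is as follows. Boldface letters denote vectors of SNRs, rates or weights, and inequalities between them hold entry by entry. We write $a\wedge b$ and $a\vee b$ for the minimum and maximum, and $C(x)=\frac12\log(1+x)$. Logarithms are natural.

## II. Problem Formulation and Main Results

We begin with the channel model and a layered coding scheme. We then state the capacity region and two companion results.

### A. Problem Formulation

Group $k\in\{1,\dots,K\}$ has an SNR profile $\mathbf s_k=(s_{k,1},\dots,s_{k,L})$, where
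$$0\le s_{k,1}\le\dots\le s_{k,L},\qquad \mathbf s_1\le\mathbf s_2\le\dots\le\mathbf s_K. \tag{1}$$
The messages $M_1,\dots,M_K$ are independent and uniform, with rates $R_1,\dots,R_K$. The encoder maps them to inputs $X_1,\dots,X_L\in\mathbb R^n$ satisfying
$$\sum_{i=1}^L\mathbb E\|X_i\|^2\le nLP .$$
For each permutation $\pi$ of $\{1,\dots,L\}$, receiver $(k,\pi)$ observes
$$\sqrt{s_{k,r}}\,X_{\pi(r)}+Z_r,\qquad r=1,\dots,L,$$
where the $Z_r$ are independent standard Gaussian vectors. It knows $\pi$ and must decode $M_k$. The capacity region $\mathcal C$ is the closure of the set of rate vectors for which the average error probability of every receiver can be made to vanish.

By (1), receiver $(j,\pi)$ can simulate receiver $(k,\pi)$ for $j>k$. Rate can therefore be moved from $M_k$ to $M_j$. It follows that the maximum of $\sum_k\mu_kR_k$ over $\mathcal C$ does not change if each weight $\mu_k\ge0$ is replaced by $\max_{j\ge k}\mu_j$. Since $\mathcal C$ is closed, convex and closed under lowering rates, it is determined by the weights
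$$\mu_1\ge\mu_2\ge\dots\ge\mu_K\ge0 . \tag{2}$$

Assume $\bar s=s_{K,L}>0$, and define
$$N_k(s)=\#\{r:s_{k,r}>s\},\qquad \mathcal S=\{0\}\cup\{s_{k,r}\}_{k,r}.$$

### B. Layered Coding Scheme

A *threshold vector* is an element of
$$\mathcal T=\{\mathbf t:\ \bar s=t_0\ge t_1\ge\dots\ge t_K=0\}.$$
It assigns the SNR interval $[t_k,t_{k-1})$ to message $k$.

Split the power of each subchannel at levels $0=p_0<p_1<\dots<p_J=P$. At SNR $s$, with the lower layers treated as noise, layer $j$ supports the rate
$$\rho_j(s)=C(sp_j)-C(sp_{j-1})=\frac12\int_{p_{j-1}}^{p_j}\frac{s}{1+sz}\,dz .$$
Give layer $j$ a threshold vector $\mathbf t_j=(t_{k,j})_k$. The layer uses an inner codebook whose index is shared among the messages. Once the parts belonging to $M_1,\dots,M_k$ are known, the remaining rate is $\rho_j(t_{k,j})$. Each message is protected by its own outer code across all subchannels.

**Lemma 2.1.** *If $\mathbf t_1\ge\dots\ge\mathbf t_J$, then $\mathcal C$ contains the rate vector*
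$$R_k=\sum_{j=1}^J\sum_{r=1}^L\Big[\rho_j(s_{k,r}\wedge t_{k-1,j})-\rho_j(s_{k,r}\wedge t_{k,j})\Big]. \tag{3}$$

*Proof.* See Appendix B.

### C. Capacity Region

For weights $\boldsymbol\mu$ and a power level $z\ge0$, define
$$G_z(\mathbf t)=\frac12\sum_{k=1}^K\mu_k\int_{t_k}^{t_{k-1}}\frac{N_k(s)}{(1+sz)^2}\,ds,\qquad 
\Psi(\boldsymbol\mu)=\int_0^P\max_{\mathbf t\in\mathcal T}G_z(\mathbf t)\,dz. \tag{4}$$
The next lemma shows that the maximization is over a finite set, and that the maximizers can be ordered as Lemma 2.1 requires.

**Lemma 2.2.** *If $z\le z'$, $\mathbf t$ maximizes $G_z$, and $\mathbf t'$ maximizes $G_{z'}$, then $\mathbf t\wedge\mathbf t'$ maximizes $G_{z'}$. Moreover, there are maximizers $\mathbf t(z)$, with entries in $\mathcal S$, that are nonincreasing in $z$.*

*Proof.* See Appendix C.

**Theorem 2.3.** *For all $K$, $L$, $P$ and all profiles satisfying (1),*
$$\mathcal C=\Big\{\mathbf R\ge\mathbf 0:\ \sum_k\mu_kR_k\le\Psi(\boldsymbol\mu)\ \text{ for all }\boldsymbol\mu\text{ satisfying (2)}\Big\}.$$
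*For every such $\boldsymbol\mu$, a rate vector of the form (3) attains $\Psi(\boldsymbol\mu)$.*

*Proof.* See Section III.

The theorem has a simple reading. At each power level, the SNR axis is cut into consecutive intervals, one per message. Message $k$ earns rate on its interval in proportion to the number of subchannels that group $k$ receives above that SNR.

### D. Gaussian Superposition Coding

Ordinary superposition coding gives each power layer to a single message. With $P=q_0\ge q_1\ge\dots\ge q_K=0$, it achieves
$$R_k=\sum_{r=1}^L\big[C(s_{k,r}q_{k-1})-C(s_{k,r}q_k)\big]. \tag{5}$$
In contrast to the setting of [7], this is not optimal in general, even if the inputs may be correlated across subchannels.

Take $K=L=2$, $\mathbf s_1=(0,b)$ and $\mathbf s_2=(a,b)$ with $0<a<b$. For $\boldsymbol\mu=(\lambda,1)$, the optimal threshold is $t_1=a$ when $1\le\lambda\le2$, and $t_1=0$ when $\lambda\ge2$. Theorem 2.3 gives the region
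$$R_1+R_2\le C(aP)+C(bP),\qquad 2R_1+R_2\le2C(bP).$$
Its corner $\big(C(bP)-C(aP),\,2C(aP)\big)$ meets the second constraint with equality.

Now consider superposition coding with a cloud center $U$ that is jointly Gaussian with the inputs, and let $\sigma_i=\operatorname{Var}(X_i|U)$. Averaging the rate constraints over the two permutations gives
$$R_1\le C(bP)-\tfrac12\sum_iC(b\sigma_i),\qquad R_2\le\tfrac12\sum_i\big[C(a\sigma_i)+C(b\sigma_i)\big].$$
Hence
$$2R_1+R_2\le2C(bP)-\tfrac12\sum_i\big[C(b\sigma_i)-C(a\sigma_i)\big],$$
which is strictly below $2C(bP)$ whenever $R_2>0$.

A hazard-rate ordering of the profiles removes this loss.

**Theorem 2.4.** *Suppose that, in addition to (1),*
$$N_j(s)N_k(s')\ge N_j(s')N_k(s)\qquad\text{for all } j<k,\ s<s'. \tag{6}$$
*Then, for every $\boldsymbol\mu$ satisfying (2), a rate vector of the form (5) attains*
$$\Psi(\boldsymbol\mu)=\frac12\int_0^P\max_k\ \mu_k\sum_{r=1}^L\frac{s_{k,r}}{1+s_{k,r}z}\,dz. \tag{7}$$
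*Furthermore, let $\mathcal Q$ be any finite set of $L\times L$ orthogonal matrices that contains the permutation matrices. Consider the multi-antenna channel in which group $k$ has one receiver with channel matrix $\operatorname{diag}(\sqrt{s_{k,1}},\dots,\sqrt{s_{k,L}})\,Q$ for each $Q\in\mathcal Q$. Its capacity region is also $\mathcal C$.*

*Proof.* See Section IV.

Condition (6) holds whenever the SNRs take only two values. It also holds when group $k$ has $\alpha_k$ entries equal to $\gamma_k$ and the rest zero, with $\alpha_k$ and $\gamma_k$ nondecreasing in $k$.

### E. Discrete Subchannels with Two States

Now let each subchannel be a copy of a discrete memoryless channel with a good output $G$ and a bad output $B$, where $X\to G\to B$. Group $k$ consists of all receivers that see $G$ on $\alpha_k$ subchannels and $B$ on the others, with $0\le\alpha_1\le\dots\le\alpha_K\le L$.

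**Theorem 2.5.** *The capacity region is the closure of the set of $\mathbf R\ge\mathbf 0$ satisfying*
$$\sum_{j\le k}R_j\le\sum_{j\le k}\Big[\alpha_jI(U_j;G|U_{j-1})+(L-\alpha_j)I(U_j;B|U_{j-1})\Big],\qquad k=1,\dots,K, \tag{8}$$
*for some Markov chain of finite variables $U_1\to\dots\to U_{K-1}\to U_K=X\to(G,B)$, with $U_0$ constant.*

*Proof.* See Section V.

When $G=X$ and $B$ is constant, this recovers the equal-rate case of [10].

## III. Proof of Theorem 2.3

For achievability, take $\mathbf t(z)$ from Lemma 2.2. It is monotone and takes finitely many values, so it is a step function. Use its steps as the layers in Lemma 2.1. For $a\le b$,
$$\sum_r\big[\rho_j(s_{k,r}\wedge b)-\rho_j(s_{k,r}\wedge a)\big]=\frac12\int_{p_{j-1}}^{p_j}\int_a^b\frac{N_k(s)}{(1+sz)^2}\,ds\,dz .$$
The weighted sum of the rates (3) is therefore $\Psi(\boldsymbol\mu)$.

We set up the converse in a form that also covers Theorem 2.5. Suppose subchannel $i$ produces a family of outputs $Y_i(t)$, indexed by a level $t\ge0$, such that:

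- $Y_i(0)$ is constant, and $Y_i(t)$ is a function of $Y_i(t')$ for $t\le t'$;
- the families are generated from $X_1,\dots,X_L$ by independent copies of one channel.

In the Gaussian case, let $Y_i(t)$ be the path $(uX_i+W_i(u))_{0\le u\le t}$, where the $W_i$ are independent standard Brownian motions in $\mathbb R^n$. Its endpoint is a sufficient statistic and is equivalent to the channel output at SNR $t$. Error probabilities depend only on each receiver's marginal channel, so we may use this coupling.

Let $\pi$ be a uniformly random permutation, independent of everything else. Write $X=X_{\pi(L)}$ and $Y(t)=Y_{\pi(L)}(t)$. For a function $U$ of the messages and a level vector $\mathbf u$, put
$$F_U(\mathbf u)=I\big(X_1,\dots,X_L;\,Y_{\pi(1)}(u_1),\dots,Y_{\pi(L)}(u_L)\,\big|\,U,\pi\big).$$
The following lemma is the main step. A single auxiliary variable gives both a lower bound on the information at one profile and an upper bound on its increase at any better profile.

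**Lemma 3.1.** *Let $s_1\le\dots\le s_L$, and define*
$$V=\big(\pi,\,U,\,Y_{\pi(1)}(s_1),\dots,Y_{\pi(L-1)}(s_{L-1})\big),\qquad g(t)=I(X;Y(t)|V).$$
*Then, for every $\mathbf s'\ge\mathbf s$,*
$$F_U(\mathbf s)\ge\sum_{r=1}^Lg(s_r), \tag{9}$$
$$F_U(\mathbf s')-F_U(\mathbf s)\le\sum_{r=1}^L\big[g(s'_r)-g(s_r)\big]. \tag{10}$$

*Proof.* See Appendix D.

Fix a sequence of codes with vanishing error probabilities, and set $\mathbf s_0=\mathbf 0$. For $k=0,\dots,K$, apply Lemma 3.1 with $U=(M_1,\dots,M_k)$ and $\mathbf s=\mathbf s_k$. Call the resulting objects $F_k$, $V_k$ and $g_k$. By (1), each $V_k$ is a function of $V_{k+1}$. Also, $V_K\to X\to Y(t)$ is a Markov chain.

Receiver $(j,\pi)$ decodes $M_j$. Fano's inequality, averaged over $\pi$, gives
$$nR_j\le F_{j-1}(\mathbf s_j)-F_j(\mathbf s_j)+o(n).$$
Summing over $j\le k$ and regrouping, we obtain
$$
\begin{aligned}
n\sum_{j\le k}R_j-o(n)
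&\le\sum_{j=0}^{k-1}\big[F_j(\mathbf s_{j+1})-F_j(\mathbf s_j)\big]-F_k(\mathbf s_k)\\
&\overset{(a)}{\le}\sum_{j=0}^{k-1}\sum_r\big[g_j(s_{j+1,r})-g_j(s_{j,r})\big]-\sum_rg_k(s_{k,r})\\
&=\sum_{j=1}^k\sum_r\big[g_{j-1}(s_{j,r})-g_j(s_{j,r})\big],
\end{aligned} \tag{11}
$$
where $(a)$ uses (10) for the brackets and (9) for the last term. Only one subchannel appears in (11).

We now specialize to Gaussian noise. Define
$$m_k(s)=\frac1n\,\mathbb E\big\|X-\mathbb E[X|Y(s),V_k]\big\|^2 .$$
By Lemma A.2, $g_k(t)=\frac n2\int_0^tm_k(s)\,ds$. Multiply (11) by $\mu_k-\mu_{k+1}\ge0$, where $\mu_{K+1}=0$, and sum over $k$. This gives
$$\sum_k\mu_kR_k-o(1)\le\frac12\sum_k\mu_k\int_0^{\bar s}N_k(s)\big[m_{k-1}(s)-m_k(s)\big]\,ds. \tag{12}$$

The power constraint and the uniform choice of $\pi(L)$ give $\mathbb E\|X\|^2\le nP$. By Lemma A.3,
$$m_k(s)=\frac{z_k(s)}{1+sz_k(s)}=\int_0^{z_k(s)}\frac{dz}{(1+sz)^2}, \tag{13}$$
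where $z_k(s)\in[0,P]$ is nonincreasing in $s$. Since the $V_k$ are nested, $z_k(s)$ is also nonincreasing in $k$. Replacing $z_0$ by $P$ and $z_K$ by $0$ can only increase the right side of (12), so we make these replacements.

For $0<z<P$, let
$$t_k(z)=\sup\{s\in[0,\bar s]:z_k(s)>z\},\qquad \sup\emptyset=0 .$$
Then $(t_0(z),\dots,t_K(z))\in\mathcal T$. Apart from its endpoints, the set $\{s:z_k(s)\le z<z_{k-1}(s)\}$ is the interval $[t_k(z),t_{k-1}(z))$. Substituting (13) into (12) and exchanging the integrals yields
$$\sum_k\mu_kR_k-o(1)\le\int_0^PG_z\big(t_0(z),\dots,t_K(z)\big)\,dz\le\Psi(\boldsymbol\mu).$$
Thus $\Psi(\boldsymbol\mu)$ is the maximum weighted sum rate for all weights (2). These weights determine $\mathcal C$, as shown in Section II-A. ∎

## IV. Proof of Theorem 2.4

We first show that $G_z$ has a maximizer that assigns all of $[0,\bar s)$ to one message. Suppose a maximizer has two adjacent nonempty intervals. The upper one belongs to some message $j$ and the lower one to some $k>j$.

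If $\mu_kN_k(s)\le\mu_jN_j(s)$ throughout the lower interval, give that interval to $j$. Otherwise $\mu_kN_k(s)>\mu_jN_j(s)$ at some point $s$ of the lower interval. Take any $s'$ in the upper interval with $N_j(s')>0$. Then $N_j(s)>0$, and (6) gives
$$\mu_kN_k(s')\ge\mu_kN_k(s)\frac{N_j(s')}{N_j(s)}\ge\mu_jN_j(s').$$
In this case, give the upper interval to $k$.

Either move stays in $\mathcal T$ and does not decrease $G_z$. Repeating it leaves a single interval. Since
$$\int_0^{\bar s}\frac{N_k(s)}{(1+sz)^2}\,ds=\sum_r\frac{s_{k,r}}{1+s_{k,r}z},$$
we obtain (7).

The maximizers just found have entries in $\{0,\bar s\}$. By the first part of Lemma 2.2, there is a least such maximizer for each $z$, and it is nonincreasing in $z$. The index of the message that owns level $z$ is therefore nonincreasing in $z$. So message $k$ owns an interval $(q_k,q_{k-1})$ of power levels, and (7) is the weighted sum of the rates (5).

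For the multi-antenna channel, the converse follows by keeping only the receivers whose $Q$ is a permutation matrix. For achievability, use independent isotropic Gaussian layers of powers $q_{k-1}-q_k$ per antenna. Their joint law is invariant under every $Q$, so the mutual informations in successive decoding do not depend on $Q$. Lemma A.4 and a union bound over the receivers give (5). Rate can again be moved to later groups, so the weights (2) determine the region. ∎

## V. Capacity Region for Two-State Subchannels

This section proves Theorem 2.5. For achievability, use a superposition code generated from $p(u_1,\dots,u_K)$, independently across time and subchannels. A receiver with $\alpha$ good subchannels decodes layer $j$, given the earlier layers, at any rate below
$$\alpha I(U_j;G|U_{j-1})+(L-\alpha)I(U_j;B|U_{j-1}).$$
This expression is nondecreasing in $\alpha$. Hence group $k$ decodes layers $1,\dots,k$ at the rates in the brackets of (8). Moving rate to later groups gives every vector satisfying (8).

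For the converse, use the levels $Y(1)=B^n$ and $Y(2)=(G^n,B^n)$ in Section III. Write $X^n$ for the input block of subchannel $\pi(L)$, and put
$$\beta_j=I(X^n;B^n|V_j),\qquad \delta_j=I(X^n;G^n|V_j)-\beta_j .$$
The right side of (11) equals
$$\alpha_1I(X^n;G^n|V_0)+(L-\alpha_1)\beta_0+\sum_{j=1}^{k-1}(\alpha_{j+1}-\alpha_j)\delta_j-\alpha_k\delta_k-L\beta_k. \tag{14}$$

Let $\tau$ be uniform on $\{1,\dots,n\}$, and let $(X,G,B)$ now denote the symbols at time $\tau$. For $j\ge1$, define
$$U_j=(\tau,\,V_j,\,G^{\tau-1},\,B_{\tau+1}^n).$$
These variables are nested and satisfy the required Markov chain. Also $U_K$ determines $X$, so it may be replaced by $X$.

Changing the outputs from $B$ to $G$ one time index at a time gives the identity
$$\delta_j=n\big[I(X;G|U_j)-I(X;B|U_j)\big],\qquad j\ge1.$$
The chain rule in reverse time order, together with Lemma A.1, gives $\beta_k\ge nI(X;B|U_k)$. Finally, $I(X^n;G^n|V_0)\le nI(X;G)$ and $\beta_0\le nI(X;B)$.

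Inserting these relations into (14) gives $n$ times the right side of (8). Letting $n\to\infty$ completes the proof. ∎

## VI. Conclusion

We have determined the capacity region for broadcasting over arbitrarily permuted parallel Gaussian channels with ordered profiles. For this class of compound channels, the fictitious receiver of [7] is unnecessary. Without it, the optimal code changes: a power layer may have to be shared by several messages.

Two cases are not settled here. The converse uses the ordering (1), so crossing profiles are not covered. For the multi-antenna channel of Theorem 2.4, the region $\mathcal C$ is always an outer bound, but we have shown it to be tight only under (6).

## Appendix A: Useful Lemmas

**Lemma A.1.** *Let $V$ be a function of $V'$, let $Y$ be a function of $Y'$, and let $V'\to X\to Y'$. Then $I(X;Y'|Y,V')\le I(X;Y'|Y,V)$.*

*Proof.* By the Markov chain and the chain rule,
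$$I(X;Y'|Y,V)=I(X,V';Y'|Y,V)\ge I(X;Y'|Y,V'). \qquad ∎$$

In the next two lemmas, $X\in\mathbb R^n$ satisfies $\mathbb E\|X\|^2\le nP$. The observation $Y(s)$ is the Brownian path of Section III, with noise $W$ independent of $(X,V)$, and
$$m(s)=\tfrac1n\,\mathbb E\big\|X-\mathbb E[X|Y(s),V]\big\|^2 .$$

**Lemma A.2** ([16], applied conditionally on $V$). *$I(X;Y(t)|V)=\frac n2\int_0^tm(s)\,ds$.*

**Lemma A.3** (cf. [17]). *There is a nonincreasing function $z(s)\in[0,P]$ such that $m(s)=z(s)/(1+sz(s))$.*

*Proof.* Let $s'=s+\Delta$ with $\Delta>0$, and let $E=X-\mathbb E[X|Y(s),V]$. From $(Y(s'),V)$ one can form $\Delta E+W(s')-W(s)$. Estimate $E$ by multiplying this vector by $m(s)/(1+\Delta m(s))$. The resulting error gives
$$m(s')\le\frac{m(s)}{1+\Delta m(s)}. \tag{15}$$
Taking $s=0$ shows that $s'm(s')<1$. So $z(s)=m(s)/(1-sm(s))$ is well defined, and $z(0)=m(0)\le P$. The right side of (15) equals $z(s)/(1+s'z(s))$, which gives $z(s')\le z(s)$. ∎

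**Lemma A.4** (successive decoding [19, Ch. 4]). *Let independent random codebooks be drawn i.i.d. from the laws of independent finite or Gaussian variables $U_1,\dots,U_J$, and be used over a memoryless channel with output $Y$. If codebook $j$ has rate below $I(U_j;Y|U_1,\dots,U_{j-1})$ for all $j\le k$, then the first $k$ messages can be decoded with vanishing ensemble-average error probability.*

## Appendix B: Proof of Lemma 2.1

We show that rates within $O(\epsilon)$ of (3) are achievable with power $P+2\epsilon$. The lemma then follows by scaling down the $p_j$, since (3) is continuous in them.

**Inner code.** Take an inner block length $\nu$, and put
$$\ell_j(t)=\lfloor\nu(1-\epsilon)\rho_j(t)/\log2\rfloor .$$
Let $A_1,\dots,A_J$ be independent uniform bit strings, where $A_j$ has length $\ell_j(\bar s)$. Draw the codewords $c_j(\cdot)\in\mathbb R^\nu$ with i.i.d. $\mathcal N(0,p_j-p_{j-1})$ entries, and set $X=\sum_jc_j(A_j)$.

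Let $U_k$ collect, for every $j$, the bits of $A_j$ in positions $\ell_j(t_{k,j})+1,\dots,\ell_j(t_{k-1,j})$. The variables $U_1,\dots,U_K$ are independent and together determine all the $A_j$. Given $U_1,\dots,U_k$, the unknown part of $A_j$ is its first $\ell_j(t_{k,j})$ bits.

For a fixed codebook, define
$$I_k(s)=\tfrac1\nu\,I(X;\sqrt sX+Z\,|\,U_1,\dots,U_k).$$
We claim that for large $\nu$ some codebook has average power at most $P+\epsilon$ and satisfies
$$I_k(s)=\sum_j\rho_j(s\wedge t_{k,j})+O(\epsilon),\qquad 0\le k\le K,\quad s\in\mathcal S. \tag{16}$$

For the lower bound, reveal all bits except the first $\ell_j(s\wedge t_{k,j})$ of each $A_j$. The hidden bits of layer $j$ have rate at most $(1-\epsilon)\rho_j(s)$. By Lemma A.4, applied in the order $j=J,\dots,1$, they can be decoded with vanishing ensemble-average error probability. By Markov's inequality, the error probability is small for all but a vanishing fraction of codebooks. For those codebooks, the chain rule and Fano's inequality give
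$$I_k(s)\ge(1-\epsilon)\sum_j\rho_j(s\wedge t_{k,j})-\epsilon .$$

For the upper bound, note that $t_{k,j}$ is nonincreasing in $j$. So the layers with $t_{k,j}>s$ are $j=1,\dots,q$ for some $q\ge0$. By the law of large numbers, for all but a vanishing fraction of codebooks, $\sum_{j\le q}c_j(A_j)$ has average power at most $p_q+\epsilon$. Bound the contribution of the upper layers by their entropy, and that of the lower layers by the Gaussian capacity:
$$I_k(s)\le\sum_{j>q}\rho_j(t_{k,j})+C\big(s(p_q+\epsilon)\big)\le\sum_j\rho_j(s\wedge t_{k,j})+\frac{\bar s\epsilon}{2}.$$
Here we used $C(sp_q)=\sum_{j\le q}\rho_j(s)$.

There are finitely many conditions, so one codebook satisfies all of them. Fix it.

**Outer code.** Use the inner code on every subchannel. This produces a memoryless channel whose input on each subchannel is $(U_1,\dots,U_K)$. For each message $k$, draw an independent outer codebook of i.i.d. uniform $U_k$-symbols, spanning all $L$ subchannels and many inner blocks.

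A subchannel at SNR $s$ supplies
$$\tfrac1\nu\,I(U_j;\sqrt sX+Z\,|\,U_1,\dots,U_{j-1})=I_{j-1}(s)-I_j(s).$$
By data processing, this is nondecreasing in $s$. By Lemma A.4 and (1), every receiver in group $k$ can therefore decode $M_1,\dots,M_k$ in turn, provided that
$$R_j<\sum_r\big[I_{j-1}(s_{j,r})-I_j(s_{j,r})\big]$$
for each $j$ with $R_j>0$. By (16), these bounds are within $O(\epsilon)$ of (3).

Over the outer ensemble, the sum of the error probabilities of the finitely many receivers has vanishing mean. The mean power is at most $P+\epsilon$. Markov's inequality then gives a code with vanishing error probabilities and power at most $P+2\epsilon$. ∎

## Appendix C: Proof of Lemma 2.2

The argument is a standard one in monotone comparative statics; compare [20]. Put $w_z(s)=(1+sz)^{-2}$ and $\kappa_k=\mu_{k+1}N_{k+1}-\mu_kN_k$. Then
$$2G_z(\mathbf t)=\mu_1\int_0^{\bar s}N_1w_z\,ds+\sum_{k=1}^{K-1}\int_0^{t_k}\kappa_kw_z\,ds .$$
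Let $\mathbf t$ and $\mathbf t'$ be as in the lemma, and define
$$\eta(s)=\sum_{k=1}^{K-1}\kappa_k(s)\,\mathbf 1\{t_k\le s<t'_k\},\qquad H(u)=\int_0^u\eta\,w_z\,ds .$$
For $u\in[0,\bar s]$, the vector $\mathbf t^u$ with entries $t_k\vee(t'_k\wedge u)$ lies in $\mathcal T$. Hence
$$H(u)=2G_z(\mathbf t^u)-2G_z(\mathbf t)\le0 .$$
The ratio $\psi=w_{z'}/w_z$ is positive and nonincreasing. Integration by parts gives
$$2G_{z'}(\mathbf t')-2G_{z'}(\mathbf t\wedge\mathbf t')=\int_0^{\bar s}\eta\,w_{z'}\,ds=\psi(\bar s)H(\bar s)-\int_0^{\bar s}H\psi'\,ds\le0 .$$
This proves the first assertion.

Next, confine each $t_k$ to a closed interval between consecutive points of $\mathcal S$. In the variables $t_k/(1+t_kz)$, the function $G_z$ is then affine, and the feasible set is a polytope defined by order constraints and these intervals. Its vertices correspond to threshold vectors with entries in $\mathcal S$. So $G_z$ has a maximizer with entries in $\mathcal S$.

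By the first assertion with $z=z'$, these finitely many maximizers have a least element $\mathbf t(z)$. For $z\le z'$, the vector $\mathbf t(z)\wedge\mathbf t(z')$ is such a maximizer of $G_{z'}$. Hence $\mathbf t(z')\le\mathbf t(z)$. ∎

## Appendix D: Proof of Lemma 3.1

For levels $a\le b$ and a vector $\mathbf v$ of $L-1$ levels, define
$$D(a,b;\mathbf v)=I\big(X;Y(b)\,\big|\,Y(a),\pi,U,Y_{\pi(1)}(v_1),\dots,Y_{\pi(L-1)}(v_{L-1})\big).$$
We use three facts.

First, raising coordinate $r$ of $\mathbf u$ from $a$ to $b$ increases $F_U(\mathbf u)$ by $D(a,b;\mathbf u_{-r})$, where $\mathbf u_{-r}$ is $\mathbf u$ with entry $r$ deleted. Indeed, by the chain rule and the independence of the subchannels, the increase is the information between $X_{\pi(r)}$ and $Y_{\pi(r)}(b)$, given $Y_{\pi(r)}(a)$, $\pi$, $U$ and the other observations. Moving position $r$ to position $L$ leaves the law of $\pi$ unchanged.

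Second, $D(a,b;\mathbf v)$ is nonincreasing in $\mathbf v$, by Lemma A.1.

Third, for $\mathbf v^*=(s_1,\dots,s_{L-1})$, the chain rule gives $D(a,b;\mathbf v^*)=g(b)-g(a)$.

To prove (9), go from $\mathbf 0$ to $\mathbf s$ by raising the coordinates in the order $1,\dots,L$. At step $r$ the other levels are
$$(s_1,\dots,s_{r-1},0,\dots,0)\le\mathbf v^* .$$
The increase is therefore at least $g(s_r)$. Summing over $r$ gives (9).

To prove (10), go from $\mathbf s$ to $\mathbf s'$ in the same order. At step $r$ the other levels are
$$(s'_1,\dots,s'_{r-1},s_{r+1},\dots,s_L)\ge(s_1,\dots,s_{r-1},s_r,\dots,s_{L-1})=\mathbf v^*,$$
because $\mathbf s'\ge\mathbf s$ and $\mathbf s$ is sorted. The increase is therefore at most $g(s'_r)-g(s_r)$. Summing over $r$ gives (10). ∎
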